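\documentclass[a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,tikz}
\usepackage{hyperref}

\DeclareMathOperator{\Int}{Int}
\newcommand{\h}{h_{\text{top}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{{\mathbb{T}^2}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\sig}{\sigma}
\newcommand{\Lam}{\Lambda}

\swapnumbers
\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem*{thm1}{Theorem I}
\newtheorem*{thm2}{Theorem II}
\numberwithin{equation}{section}

\begin{document}

\title{Thin necks, topological entropy and invariant tori:\\ a short proof of Schr\"oder's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schr\"oder proved that a Tonelli Lagrangian system on the 2-torus has invariant tori for every rotation vector in each energy level above the strict critical value on which the topological entropy vanishes. We give a short proof of the full theorem. A long shortest closed geodesic passes close to itself. At this neck a curve can change strands at almost no cost, so any obstacle between the strands produces exponentially many geodesics. The argument uses neither the classification of minimal geodesics, nor heteroclinic orbits, nor curve shortening, and it gives an explicit lower bound for the entropy.
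\end{abstract}

{\scriptsize \tableofcontents }

\section{Introduction and main results}

Let $\T=\R^2/\Z^2$ and let $L:T\T\to\R$ be a Tonelli Lagrangian: $L$ is smooth, and in each fibre it is superlinear with positive definite Hessian. We consider its Euler-Lagrange flow $\phi^t$ on a level $\E_k$ of the energy, where $k$ exceeds Ma\~n\'e's strict critical value $c_0(L)$. The orbits in $\E_k$ are then reparametrised geodesics of a Finsler metric $F$, which in general is not reversible. As in \cite{schroeder}, rotation vectors are measured with respect to $F$-arc length. The possible rotation vectors of minimizers form a closed convex curve $G\subset\R^2$ around the origin, and $h\in G$ is called rational or irrational according to its direction. Precise definitions follow in section \ref{sec def}.

Our purpose is a simple proof of the main theorem of \cite{schroeder}.

\begin{thm1}[Schr\"oder]
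Suppose that $k>c_0(L)$ and $\h(\phi^t,\E_k)=0$. Then for every $h\in G$ there are $\phi^t$-invariant Lipschitz graphs $\TT_h^-,\TT_h^+\subset\E_k$ over all of $\T$, whose orbits have rotation vector $h$, with the following properties.
\begin{itemize}
\item[(i)] For irrational $h$, the two graphs are one and the same torus $\TT_h$.
\item[(ii)] For rational $h$, the set $\TT_h^-\cap\TT_h^+$ is non-empty and consists precisely of the periodic minimizers with rotation vector $h$.
\item[(iii)] An orbit in $\E_k$ lying on none of these graphs remains for all times between $\TT_h^-$ and $\TT_h^+$, for some rational $h$.
\end{itemize}
\end{thm1}

For monotone twist maps such a result goes back to Angenent \cite{angenent}. Glasmachers and Knieper \cite{gk1,gk2} treated Riemannian metrics, using the curve shortening flow and Bangert's theory of minimal rays \cite{bangert2}. Recently Petrunin \cite{petrunin} showed that a Riemannian 2-torus without contractible closed geodesics has a geodesic foliation; together with \cite{dm}, this yields one invariant graph when the entropy vanishes. The only proof of theorem I in its full generality known to us is Schr\"oder's. He first classifies the minimal geodesics by means of Mather's and Fathi's theories. He then introduces a renormalised action for heteroclinic curves and, in the manner of Bosetto and Serra \cite{bs}, glues heteroclinics into multibump solutions.

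We replace this by one estimate on closed curves. Let $d$ be the distance defined by $F$ on $\R^2$, and fix $\Lam\geq1$ with $|v|/\Lam\leq F(v)\leq\Lam|v|$, where $|.|$ is the euclidean norm. For $z\in\Z^2$ put
\[ \sig(z):=\min_{x\in\R^2}d(x,x+z),\qquad P_z(x):=d(x,x+z)-\sig(z). \]
Thus $P_z(x)$ is the extra length needed by a closed curve of class $z$ in order to pass through $x$.

\begin{thm2}
Let $F$ be a Finsler metric on $\T$, reversible or not. If $P_z(x)>50\Lam^3/|z|$ for some primitive $z\in\Z^2$ and some $x\in\R^2$, then the geodesic flow of $F$ satisfies
\[ \h\geq\frac{\log2}{\sig(z)+2\Lam/|z|}. \]
\end{thm2}

The idea is as follows. Cutting $\T$ along a shortest closed geodesic of class $z$ gives an annulus of area $1$, which must have a neck of width at most $1/|z|$. Go around the annulus $n$ times, decide in each round on which side to pass $x$, and take a shortest curve in the resulting homotopy class. By comparison with the boundary, each round is at most $2\Lam/|z|$ longer than $\sig(z)$. This is too little to reach $x$, so all $2^n$ choices give geodesics. Section \ref{sec neck} contains the details. If the entropy vanishes, it follows that $P_z\to0$ as the primitive vector $z$ tends to infinity. In section \ref{sec tori} we obtain the invariant tori as limits of the corresponding loops.

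Several ingredients are borrowed. The function $P_z$ is the Peierls barrier of Aubry and Le Daeron \cite{aubry}. For twist maps, Mather detected invariant circles through limits of periodic barriers \cite{mather1} (see \cite{nguyen} for hypersurfaces), and a narrow place between periodic minimizers also underlies his modulus of continuity for the barrier \cite{mather2}. Denvir and MacKay \cite{dm} obtained entropy by minimizing in homotopy classes around a hole, which in their case is bounded by a contractible geodesic; for other variational constructions of chaotic geodesics see \cite{br}. Calibrations and their regularity come from weak KAM theory \cite{fathi}. The finite area argument in subsection \ref{sec irr} is classical, cf.\ \cite{bangert1,bangert2}, and the ordering of the tori and their one-sided limits are used as in \cite[subsection 4.4]{schroeder}. What we believe to be new is theorem II and the route through it. Apart from proposition \ref{reduction} and textbook material, everything we use is proved below.

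\section{Definitions and basic properties}\label{sec def}

\subsection{Finsler metrics and the stable norm}

Call a set $(T,\delta)$-separated for a flow if the orbits of any two of its points are more than $\delta$ apart at some time in $[0,T]$. The topological entropy is the supremum over $\delta>0$ of the upper exponential growth rate in $T$ of the largest cardinality of such a set. On $S\T=\{F=1\}\subset\T\times\R^2$ we use the euclidean product metric.

\begin{prop}[\cite{cipp}, and theorem 1 in \cite{ohno}]\label{reduction}
\begin{itemize}
\item[(i)] For $k>c_0(L)$ there is a Finsler metric $F$ on $\T$ such that the fibre-preserving diffeomorphism $\E_k\to S\T$, $v\mapsto v/F(v)$, carries $\phi^t$ to a time change of the geodesic flow of $F$.
\item[(ii)] For flows without fixed points on compact metric spaces, vanishing of the topological entropy is preserved by time changes.
\end{itemize}
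\end{prop}

It therefore suffices to prove theorem I for the geodesic flow on $S\T$. We work in the cover $\R^2$, write $l$ for the $F$-length and parametrise curves by $F$-arc length. The following facts are standard, cf.\ \cite{bcs}. Any two points are joined by a shortest curve. Locally shortest curves are geodesics, and in particular have no corners. The function $d(x,y)$ is smooth where it is positive and small, and $l$ is lower semi-continuous under uniform convergence. A geodesic is \emph{minimal} if all its segments are shortest curves in $\R^2$.

\begin{lemma}[Hedlund \cite{hedlund}]
We have $\sig(mz)=m\sig(z)$ for $z\in\Z^2-\{0\}$ and integers $m\geq1$.
\end{lemma}

\begin{proof}
Repeating a curve gives ``$\leq$''. Conversely, take a shortest closed curve winding $m$ times around the cylinder $\R^2/\Z z$. After a $C^1$-small perturbation it has finitely many self-intersections, so it can be cut into simple closed curves. Each of these has winding number $0$ or $\pm1$. Hence at least $m$ of them have winding number $1$, and thus length at least $\sig(z)$.
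\end{proof}

By periodicity, $P_z(x)$ is bounded independently of $x$ and $z$. Therefore
\[ m\sig(z+w)\leq d(0,mz)+d(mz,mz+mw)\leq m\sig(z)+m\sig(w)+\text{const}, \]
and $\sig$ is subadditive. It extends to a convex, positively homogeneous function on $\R^2$, the \emph{stable norm}, and $d(x,y)-\sig(y-x)$ is bounded.

\begin{defn}
Let $G:=\{\sig=1\}$, oriented counterclockwise. Its rational points are the vectors $h=z/\sig(z)$ with $z\in\Z^2$ primitive. A \emph{periodic minimizer} of class $z$, or with rotation vector $h$, is an arc length curve $c:\R\to\R^2$ with $c(t+\sig(z))=c(t)+z$.
\end{defn}

Periodic minimizers exist in every class, by the definition of $\sig$.

\subsection{Calibrations}

\begin{defn}
A \emph{calibration} is a function $u:\R^2\to\R$ with $u(0)=0$, such that $u(y)-u(x)\leq d(x,y)$ for all $x,y$, and $u-\eta_u$ is $\Z^2$-periodic for some linear form $\eta_u$. The \emph{excess} of a curve $\gamma$ from $x$ to $y$ is
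\[ l(\gamma)-\big(u(y)-u(x)\big)\geq0. \]
A \emph{$u$-line} is an arc length curve $c:\R\to\R^2$ all of whose segments have excess zero. We write $\TT(u)\subset S\T$ for the set of velocity vectors of $u$-lines, and call $u$ \emph{full} if the $u$-lines cover $\R^2$.
\end{defn}

The excess is additive under concatenation. The $u$-lines are minimal geodesics, their integer translates are $u$-lines, and $\TT(u)$ is compact and invariant. \emph{Two $u$-lines that meet coincide} up to a shift of the parameter, since switching from one to the other gives a $u$-line, which cannot have a corner. Calibrations are $\Lam$-Lipschitz, so they form a compact set for locally uniform convergence. If $u_n\to u$, then limits of $u_n$-lines are $u$-lines.

\begin{lemma}\label{exist cal}
For each primitive $z$ there is a calibration with $\eta_u(z)=\sig(z)$. For any such $u$, all periodic minimizers of class $z$ are $u$-lines.
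\end{lemma}

\begin{proof}
By convexity there is a linear form $\eta\leq\sig$ with $\eta(z)=\sig(z)$. Put
\[ u(y):=\inf_{w\in\Z^2}\big(\eta(w)+d(w,y)\big). \]
From $d(w,0)\geq\sig(-w)\geq-\eta(w)$ we get $u(0)=0$. The triangle inequality and the periodicity of $d$ now show that $u$ is a calibration with $\eta_u=\eta$. One period of a periodic minimizer has excess $\sig(z)-\eta_u(z)=0$.
\end{proof}

\begin{lemma}\label{rotation}
If $\TT(u)\neq\emptyset$, there is a vector $\rho(u)\in G$ with $\eta_u(\rho(u))=1$, such that every $u$-line has \emph{rotation vector} $\lim_{t\to\pm\infty}c(t)/t=\rho(u)$. The set of these $u$ is closed, and $\rho$ is continuous on it.
\end{lemma}

\begin{proof}
Let $\mu$ be an ergodic probability measure on $\TT(u)$ and $\rho=\int v\,d\mu\in\R^2$. By Birkhoff's theorem, some $u$-line satisfies $c(t)/t\to\rho$ as $t\to\pm\infty$. From $u(c(t))-u(c(0))=t=d(c(0),c(t))$ for $t>0$ we get $\eta_u(\rho)=1=\sig(\rho)$. Two different vectors $\rho$ of this kind would be linearly independent, so the corresponding $u$-lines would cross. Hence all ergodic measures, and therefore all invariant probability measures on $\TT(u)$, have the same mean velocity $\rho(u)$. The time averages along any $u$-line accumulate only at such measures, which gives its rotation vector. If $u_n\to u$, then invariant probability measures on $\TT(u_n)$ also accumulate at such measures, which gives the last claim.
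\end{proof}

In particular, each $u$-line divides the plane into a left and a right side, and the $u$-lines are linearly ordered from right to left. Integer translations preserve this order.

\begin{lemma}\label{lipschitz}
A full calibration $u$ is $C^1$, and $\TT(u)$ is the graph of a Lipschitz vector field $X$ on $\T$. Moreover $X(x)$ is the only unit vector $v$ at $x$ with $du(v)=1$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$ and let $c$ be the $u$-line with $c(0)=x$. Then
\[ \delta-d(y,c(\delta))\leq u(y)-u(x)\leq d(c(-\delta),y)-\delta. \]
Both bounds vanish at $y=x$ and are smooth near $x$, with second derivatives bounded uniformly in $x$. So $du_x$ exists, and $|u(y)-u(x)-du_x(y-x)|\leq C|y-x|^2$ for all nearby $x,y$. Applying this to the pairs $(x,y)$, $(x,y+w)$, $(y,y+w)$ with $|w|=|y-x|$ gives $|du_x-du_y|\leq6C|x-y|$. Finally $du_x\leq F$, with equality at $X(x):=\dot c(0)$. By strict convexity this determines $X(x)$ as the image of $du_x$ under the inverse Legendre transform, which is smooth off the zero section.
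\end{proof}

\section{Necks and topological entropy, proof of theorem II}\label{sec neck}

Let $z$ and $x$ be as in theorem II and write
\[ P=P_z,\qquad T=\sig(z),\qquad \e=\Lam/|z|,\qquad r=20\Lam\e. \]
The assumption reads $P(x)>50\Lam^2\e$. The function $P$ is $\Z^2$-periodic and $2\Lam$-Lipschitz, and $P\leq\Lam|z|\leq\Lam^2T$. Hence
\begin{equation}\label{high}
T>50\e,\qquad\text{and}\qquad P(y)>10\e\quad\text{for }|y-x|\leq r.
\end{equation}
Fix a calibration $u$ with $\eta_u(z)=T$.

\subsection{The neck}

Complete $z$ to a basis $z,w$ of $\Z^2$. Let $a$ be a periodic minimizer of class $z$, and let $b=a+w$. These are distinct $u$-lines, so they are disjoint and bound a closed strip $\Sigma$. The strips $\Sigma+mw$, $m\in\Z$, tile the plane. Therefore the part of $\Sigma$ that projects orthogonally onto an interval of length $|z|$ in $\R z$ is a fundamental domain for $\Z^2$, and has area $1$. By Fubini's theorem, some straight line perpendicular to $z$ meets $\Sigma$ in a set of measure at most $1/|z|$. This line contains a segment $N$ which joins $a$ to $b$ through $\Int\Sigma$. We shift the parameters so that its endpoints are $a(0)$ and $b(0)$.

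The \emph{necks} $N_i:=N+iz$ have $F$-length at most $\e$ in either direction, and they cut $\Sigma$ into cells. A curve $\gamma$ from $p\in N_{i-1}$ to $q\in N_i$ can be continued along $N_i$ to $p+z$, which closes it up in $\T$ at a cost of at most $\e$. Consequently
\begin{equation}\label{closing}
l(\gamma)\geq u(q)-u(p)\geq T-\e,\qquad\text{and}\qquad P\leq l(\gamma)+\e-T\quad\text{on }\gamma.
\end{equation}

After an integer translation, $x$ lies in the cell between $N_0$ and $N_1$. Let $D_i$ be the open euclidean disc of radius $r$ about $x_i:=x+(i-1)z$. We have $P=0$ on $a$ and $b$, and $P\leq2\e$ on the necks. So by \eqref{high}, $\overline{D_i}$ lies in the interior of the cell between $N_{i-1}$ and $N_i$. This interior embeds into $\T$, whence $r<1/2$. Put
\[ Y:=\Sigma-\bigcup_{i\in\Z}D_i. \]
Since $Y$ is a retract of $\R^2-\{x_i:i\in\Z\}$, curves in $Y$ that are homotopic in this punctured plane are homotopic in $Y$. Homotopies always fix the endpoints.

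\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw plot[domain=-0.5:9.5,samples=120] (\x,{0.6-0.45*cos(120*\x)}) node[right] {$b$};
\draw plot[domain=-0.5:9.5,samples=120] (\x,{-0.6+0.45*cos(120*\x)}) node[right] {$a$};
\foreach \i in {0,1,2,3} {
  \draw ({3*\i},-0.15) -- ({3*\i},0.15);
  \node at ({3*\i},0.5) {\small $N_{\i}$};
}
\foreach \i in {1,2,3} {
  \draw[fill=gray!25] ({3*\i-1.5},0) circle (0.35);
  \node at ({3*\i-1.5},0) {\small $D_{\i}$};
}
\draw[very thick] plot[domain=0:1.5,samples=30] (\x,{(-0.6+0.45*cos(120*\x))*(0.9+0.1*cos(120*\x))});
\draw[very thick] plot[domain=1.5:7.5,samples=90] (\x,{(-0.6+0.45*cos(120*\x))*0.8*sin(60*\x)});
\draw[very thick] plot[domain=7.5:9,samples=30] (\x,{(-0.6+0.45*cos(120*\x))*(0.9+0.1*cos(120*\x))});
\end{tikzpicture}
\caption{The surface $Y$ and the curve $\gamma_\om$ for the word $\om=aba$.}
\end{figure}

\subsection{The proof of theorem II}

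For a word $\om\in\{a,b\}^n$, let $m_\om$ be the curve from $a(0)$ to $a(nT)$ that follows the boundary line $\om_i$ from $N_{i-1}$ to $N_i$ for $i=1,\dots,n$, and runs along a neck whenever it has to change sides. If two words differ in the $i$-th letter, their curves together form a loop with winding number $\pm1$ about $x_i$. So the $m_\om$ are pairwise non-homotopic.

By the Arzel\`a-Ascoli theorem there is a shortest curve $\gamma=\gamma_\om:[0,\ell_\om]\to Y$ homotopic to $m_\om$. We show that it is a geodesic on the interval $J_\om:=(6\e,\ell_\om-6\e)$, and then count. Step 1 is the main point. Steps 2 and 3 deal with contacts between $\gamma$ and $\partial\Sigma$, which need care because $a$ and $b$ need not be geodesics when traversed backwards.

\medskip
\underline{Step 1} ($\gamma$ does not touch the discs). Lift $m_\om$ and $\gamma$, with common endpoints, to the universal cover $\tilde Y$ of $Y$. For $0\leq i\leq n$ let $\tilde N_i$ be the lift of $N_i$ met by $\tilde m_\om$. It is an arc with both ends on the boundary of the simply connected surface $\tilde Y$, so it separates $\tilde Y$. For $0<i<n$ the curve $\tilde m_\om$ crosses it exactly once, so $\tilde N_i$ separates the earlier of these necks from the later ones. Hence there are times $0=t_0<t_1<\dots<t_n=\ell_\om$ with $\tilde\gamma(t_i)\in\tilde N_i$.

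One can go from $\tilde\gamma(t_{i-1})$ to $\tilde\gamma(t_i)$ along $\tilde N_{i-1}$, then along one period of $\om_i$, and then along $\tilde N_i$. Since $\tilde\gamma$ is shortest in $\tilde Y$,
\begin{equation}\label{piece}
t_i-t_{i-1}\leq T+2\e.
\end{equation}
Now \eqref{closing} gives $P\leq3\e$ on $\gamma$. By \eqref{high}, $\gamma$ misses all the closed discs $\overline{D_i}$.

\medskip
\underline{Step 2} (on $J_\om$, $\gamma$ meets each of $a$ and $b$ in forward order). We claim that
\begin{equation}\label{back}
s<t,\quad u(\gamma(t))\leq u(\gamma(s))\qquad\Longrightarrow\qquad t-s\leq6\e.
\end{equation}
Indeed, in this case $t-s$ is at most the excess of $\gamma[s,t]$. By \eqref{closing} and \eqref{piece}, each piece $\gamma[t_{i-1},t_i]$ has length at least $T-\e$ and excess at most $3\e$. If $\gamma[s,t]$ contains exactly $j$ whole pieces, then $j(T-\e)\leq t-s\leq3\e(j+2)$. As $T>50\e$, this forces $j=0$ and proves \eqref{back}.

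By \eqref{back}, a loop of $\gamma$ would stay within euclidean distance $6\Lam\e<r$ of its base point. It would be contractible and could be removed, so $\gamma$ is injective. Also by \eqref{back}, we have $u(a(0))<u(\gamma(t))<u(a(nT))$ for $t\in J_\om$. At these times $\gamma$ can therefore meet $a$ only strictly between $a(0)$ and $a(nT)$.

Now let $c\in\{a,b\}$ and suppose $\gamma(s)=c(s')$, $\gamma(t)=c(t')$ with $s<t$ in $J_\om$. If $s'>t'$, then $\gamma[0,s]$ and $\gamma[t,\ell_\om]$ are disjoint curves in $\Sigma$ whose endpoints alternate around the boundary of the strip. This contradicts the Jordan curve theorem. Hence $s'<t'$.

\medskip
\underline{Step 3} ($\gamma$ is a geodesic on $J_\om$). This is clear at times when $\gamma$ is in $\Int Y$. By step 1 it remains to consider $s\in J_\om$ with $\gamma(s)$ on a line $c\in\{a,b\}$. Suppose that $\gamma$ meets $c$ at times $t>s$ arbitrarily close to $s$. By step 2, a short forward arc of $c$ then competes with $\gamma[s,t]$. As $c$ is minimal, $\gamma[s,t]$ is shortest in $\R^2$, hence a geodesic. If there are no such times, then $\gamma$ lies in $\Int Y$ just after $s$, and again it is a geodesic there. The same reasoning applies just before $s$.

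Let $v,v'$ be the two one-sided velocities at $s$. In a chart in which $Y$ is a half-plane, the chord from $\gamma(s-\delta)$ to $\gamma(s+\delta)$ lies in $Y$ and has length $\delta F(v+v')+o(\delta)$. This is at least $2\delta$, so $v=v'$ by strict convexity. Thus $\gamma$ is a geodesic near $s$.

\medskip
\underline{Step 4} (counting). We have $nT\leq\ell_\om\leq n(T+2\e)$ by the minimality of $a$ and by \eqref{piece}. So for some $\ell\leq n(T+2\e)$, at least $2^n/(2n)$ words satisfy $\ell_\om\in[\ell,\ell+\e]$. Take two of them, extend their curves as constants after their final times, and consider
\[ \Delta(t):=|\gamma_\om(t)-\gamma_{\om'}(t)|. \]
The curves have common endpoints, so $\Delta\leq16\Lam\e<r$ outside $[7\e,\ell-7\e]$. If $\Delta<r$ held everywhere, the linear homotopy between the curves would avoid all $x_i$, which is impossible. Hence $\Delta(t)=r$ for some $t\in[7\e,\ell-7\e]$. Since $r<1/2$, the distance in $\T$ at this time is also $r$.

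By step 3, both curves are geodesics on $[7\e,\ell-7\e]$. The vectors $\dot\gamma_\om(7\e)$ thus form an $(n(T+2\e),r/2)$-separated set with at least $2^n/(2n)$ elements. Letting $n\to\infty$ gives $\h\geq\log2/(T+2\e)$. \qed

\section{Invariant tori, proof of theorem I}\label{sec tori}

Throughout this section the geodesic flow has zero topological entropy.

\subsection{Existence and order of the tori}\label{sec order}

\begin{prop}\label{full}
For each $h\in G$ there is a full calibration $u_h$ with $\rho(u_h)=h$.
\end{prop}

\begin{proof}
Choose pairwise distinct primitive $z_n$ with $z_n/\sig(z_n)\to h$, and calibrations $u_n$ for them by lemma \ref{exist cal}. We may assume $u_n\to u$, and then $\rho(u)=h$ by lemma \ref{rotation}. Given $x\in\R^2$, let $c_n$ consist of shortest curves from $x-z_n$ to $x=c_n(0)$ and from $x$ to $x+z_n$. Its excess with respect to $u_n$ is $2P_{z_n}(x)$. By theorem II this is at most $100\Lam^3/|z_n|$, which tends to $0$. So a subsequence of the $c_n$ converges locally uniformly to a curve $c:\R\to\R^2$ with
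\[ l(c[s,t])\leq t-s=u(c(t))-u(c(s))\qquad\text{for all }s<t. \]
This is a $u$-line through $x$.
\end{proof}

Let $X_h$ be the vector field of $u_h$, and fix $x\in\R^2$. For different $h$, the minimal rays with initial vectors $X_h(x)$ have different asymptotic directions. They do not meet again, since switching from one to another would give a shortest curve with a corner. Three such rays have the same cyclic order at $x$ as at infinity. Hence the map $h\mapsto X_h(x)$ from $G$ to the circle $S_x\T$ is injective and preserves the cyclic order.

Such a map has one-sided limits
\[ X_h^-(x):=\lim_{h'\nearrow h}X_{h'}(x),\qquad X_h^+(x):=\lim_{h'\searrow h}X_{h'}(x). \]
Let $u_h^\pm$ be limit points of the calibrations $u_{h'}$ in these two limits. They are full, have the vector fields $X_h^\pm$, and satisfy $\rho(u_h^\pm)=h$. By lemmas \ref{rotation} and \ref{lipschitz},
\[ \TT_h^\pm:=\TT(u_h^\pm) \]
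are invariant Lipschitz graphs over $\T$ whose orbits have rotation vector $h$.

Let $\ZZ_h\subset S\T$ be the \emph{region between $\TT_h^-$ and $\TT_h^+$}. Its fibre over $x$ is the closed counterclockwise arc from $X_h^-(x)$ to $X_h^+(x)$, which is a point if these vectors agree.

\begin{lemma}\label{zones}
The sets $\ZZ_h$, $h\in G$, are invariant and cover $S\T$.
\end{lemma}

\begin{proof}
For a monotone circle map of degree one, the closed arcs between left and right limits cover the circle. This proves the second claim. For $h'<h<h''$ near $h$, the graphs of $X_{h'}$ and $X_{h''}$ are disjoint invariant tori. The open arcs from $X_{h'}(x)$ to $X_{h''}(x)$ fill a component of their complement, which is invariant. The set $\ZZ_h$ is the intersection of these components.
\end{proof}

In the next two subsections we fix $h$ and write $u^\pm=u_h^\pm$ and
\[ K:=\{x\in\R^2:X_h^-(x)=X_h^+(x)\}. \]
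This closed periodic set is the union of the lines common to $u^-$ and $u^+$.

\subsection{Irrational directions}\label{sec irr}

\begin{prop}\label{irrational}
If $h$ is irrational, then $\TT_h^-=\TT_h^+$.
\end{prop}

\begin{proof}
Put $f:=u^+-u^-$. By lemma \ref{lipschitz}, the continuous periodic function $df(X_h^+)=1-du^-(X_h^+)$ is non-negative and vanishes exactly on $K$. So $f$ is non-decreasing along $u^+$-lines, and constant precisely along those in $K$. The mean value of $df(X_h^+)$ along a $u^+$-line is $\eta_{u^+}(h)-\eta_{u^-}(h)=0$. Hence $K\neq\emptyset$.

Suppose that some $u^+$-line $c$ is not in $K$. Let $c_0\subset K$ be the line through a point of $K$ nearest to $c(0)$. The open strip $V$ between $c_0$ and $c$ contains no line of $K$, since such a line would separate $c(0)$ from $c_0$. For $w\in\Z^2-\{0\}$, the lines $c_0$ and $c_0+w$ of $K$ are distinct, because $h$ is irrational. The strips $V$ and $V+w$ adjoin them on the same side and avoid $K$, so they are disjoint. Therefore $V$ has area at most $1$.

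Every straight line $\{\eta_{u^+}=s\}$ contains a segment crossing $V$ from $c$ to $c_0$. By Fubini's theorem, there are arbitrarily short such segments both as $s\to-\infty$ and as $s\to+\infty$. Now $f$ is Lipschitz and constant on $c_0$. So the monotone function $f\circ c$ has the same limit at both ends and is constant. This means $c\subset K$, a contradiction.
\end{proof}

\subsection{Rational directions}

\begin{prop}\label{rational}
If $h=z/\sig(z)$ with $z$ primitive, then $\TT_h^-\cap\TT_h^+$ consists precisely of the periodic minimizers of class $z$.
\end{prop}

\begin{proof}
From $\eta_{u^\pm}(h)=1$ we get $\eta_{u^\pm}(z)=\sig(z)$. By lemma \ref{exist cal}, all periodic minimizers of class $z$ lie on both tori.

For the converse, let $h'>h$ be close to $h$ and let $c$ be a $u_{h'}$-line. The lines $c-mz$, $m=0,1,2,\dots$, form a monotone sequence. The vector $-z$ points to the left of $h'$, so $c(0)-mz$ is on the left of $c$ for large $m$. Hence $c-z$ is on the left of $c$. Now let $h'\searrow h$. The lines through a given point converge in $C^1_{loc}$ and leave compact sets uniformly, being minimal. We conclude:
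\begin{equation}\label{drift}
\text{for each $u^+$-line $c$, the line $c-z$ equals $c$ or lies on its left.}
\end{equation}
The same holds for $u^-$-lines with ``right'' in place of ``left''. A common line $c$ is therefore invariant under $z$. Along it $u^+$ grows at unit rate, so $c(t+\sig(z))=c(t)+z$.
\end{proof}

\subsection{The proof of theorem I}

\begin{proof}[Proof of theorem I]
By proposition \ref{reduction} we may work in $S\T$. The graphs $\TT_h^\pm$ were constructed in subsection \ref{sec order}. Statements (i) and (ii) are propositions \ref{irrational} and \ref{rational}. By lemma \ref{zones}, every orbit stays in some $\ZZ_h$. If it lies on none of the graphs, then $\TT_h^-\neq\TT_h^+$, so $h$ is rational. This is (iii).
\end{proof}

In \cite{schroeder} the tori are defined in terms of minimal geodesics. We close by checking that ours are the same sets.

\begin{prop}
For irrational $h$, the torus $\TT_h$ consists of all minimal geodesics with rotation vector $h$. For rational $h$, the torus $\TT_h^+$ consists of the periodic minimizers with rotation vector $h$, together with all minimal geodesics that are heteroclinic from one of these to its left neighbor. The same holds for $\TT_h^-$ with right neighbors.
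\end{prop}

\begin{proof}
Let $h=z/\sig(z)$. A non-periodic $u^+$-line $c$ lies in a strip between neighboring periodic minimizers, $q_0$ on the right and $q_1$ on the left. By \eqref{drift}, the lines $t\mapsto c(t+m\sig(z))-mz$ move monotonically to the left in this strip as $m$ increases. Their points at $t=0$ stay bounded, since $u^+$ takes the same value at all of them. Their limits for $m\to\mp\infty$ are $z$-invariant $u^+$-lines, hence equal to $q_0$ and $q_1$. So $c$ is heteroclinic from $q_0$ to $q_1$. Likewise the $u^-$-lines inside the strip run from $q_1$ to $q_0$.

It remains to show that every minimal geodesic $c$ lies on one of the tori. If not, it lies in $\ZZ_h$ for a rational $h$. It avoids $K$, over which the fibres of $\ZZ_h$ are points, so it stays in a strip as above. Its forward ray is confined between the rays of $X_{h'}$ and $X_{h''}$ from $c(0)$, for $h'<h<h''$. So $c$ leaves through the forward end of the strip, and by minimality it enters through the other end. Comparison with $q_0$ shows that its total excess is finite for both $u^+$ and $u^-$. Hence its $\alpha$- and $\om$-limit sets lie in $\TT_h^-\cap\TT_h^+$, and in each time direction $c$ comes arbitrarily close to $q_0$ or to $q_1$.

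In each of the four cases there is a $u$-line, with $u=u^+$ or $u=u^-$, which $c$ approaches along sequences $s_n\to-\infty$ and $t_n\to\infty$: take $q_0$, $q_1$ or one of the heteroclinics above. Since $c$ is minimal, the $u$-excess of $c[s_n,t_n]$ tends to $0$. So $c$ is a $u$-line, a contradiction.
\end{proof}

\end{document}
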